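# Short proofs of Daws's theorems on the quantum Bohr compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daws proved that the Hopf ∗-algebra of the Bohr compactification of a locally compact quantum group consists exactly of the elements that have finite-rank coproduct and lie in the domains of the antipode and its inverse. We give a short proof from the basic properties of the multiplicative unitary and the antipode. It uses neither completely bounded multipliers nor the dual quantum group, and it removes the domain hypothesis for unimodular quantum groups. We also give short proofs of the two other principal results of Daws's paper. One of these proofs extends his theorem on SIN groups to all QSIN groups, and so to all amenable groups.

## 1. Results and previous work

Let $(B,\Delta)$ be a C\*-bialgebra. A *corepresentation* will mean a finite square matrix $U=(u_{ij})$ with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. A corepresentation over the multiplier algebra $M(B)$ is *admissible* if $U$ and its transpose are invertible. Equivalently, $U$ and $\overline U=(u_{ij}^*)$ are invertible. The span $\mathcal{AP}(B)$ of the entries of admissible corepresentations is the Hopf ∗-algebra of Sołtan's quantum Bohr compactification [So].

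Let $\mathbb G$ be a locally compact quantum group with antipode $S$. Call $x\in L^\infty(\mathbb G)$ *periodic* if $\Delta(x)$ is a finite sum of elementary tensors, and let $\mathcal P^\infty(\mathbb G)$ be the set of periodic elements. Write $\Delta^2=(\Delta\otimes\iota)\Delta$.

Our main subject is part (1) of the following theorem, which is [D, Theorem 4.14 and Corollary 4.16].

**Theorem A.**

1. *For every locally compact quantum group $\mathbb G$,*
$$\mathcal{AP}(C_0(\mathbb G))=\mathcal P^\infty(\mathbb G)\cap D(S)\cap D(S^{-1}).$$
2. *If $\mathbb G$ is unimodular, then $\mathcal{AP}(C_0(\mathbb G))=\mathcal P^\infty(\mathbb G)$.*

The only earlier proof of (1) that I know is Daws's. It rests on two results of Brannan, Daws and Samei [BDS, Proposition 4.6 and Theorem 4.7]. The first produces completely bounded multipliers of $L^1(\widehat{\mathbb G})$, using the dual Haar weight and its modular theory. The second deduces that suitable nondegenerate corepresentations are invertible. Daws's proof also uses the involutive algebra $L^1_\sharp(\mathbb G)$ and the opposite quantum group, checks nondegeneracy, and constructs its corepresentation twice.

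We need none of this. We obtain invertibility by applying $S$ to slices of the identity $(1\otimes b)W=W\Delta(b)$, where $W$ is the multiplicative unitary.

Part (2) is the unimodular case of [D, Conjecture 7.1]. Daws proved that conjecture for Kac algebras and for compact quantum groups. Das, Daws and Salmi [DDS] proved that finite-dimensional *unitary* corepresentations of unimodular quantum groups are admissible. I have not found (2), for arbitrary periodic elements, in the literature. The general conjecture is not settled here.

We also reprove the two other principal results of [D]. For a locally compact group $G$, let $\lambda$ be the left regular representation, and give $VN(G)$ the coproduct $\Delta(\lambda(s))=\lambda(s)\otimes\lambda(s)$. Let $C^*_\delta(G)$ be the norm-closed span of $\lambda(G)$. The group is *QSIN* if $L^1(G)$ has a quasi-central bounded approximate identity. All SIN groups and all amenable groups are QSIN [LR, St].

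**Theorem B.** *Let $G$ be a QSIN group and let $x\in VN(G)$. Then $x\in C^*_\delta(G)$ if and only if*
$$\Delta^2(x)\in VN(G)\otimes_{\min}VN(G)\otimes_{\min}VN(G).$$

For SIN groups this is [D, Theorem 5.3]. We keep Daws's plan of applying a left inverse of $\Delta$ twice. His proof uses a limit trace, its GNS space inside a Hilbert space ultrapower, and a representation of $C_0(G)$ on that space. We replace these by the fact that a product of two $L^2$ functions lies in $L^1$. The extension beyond SIN groups appears to be new.

**Theorem C** ([D, Propositions 3.4 and 3.9]).

1. *Let $\mathbb K$ be the compact quantum group with Hopf ∗-algebra $\mathcal{AP}(C_0^u(\mathbb G))$. Every morphism from $\mathbb G$ to a compact quantum group factors uniquely through the canonical morphism $\mathbb G\to\mathbb K$.*
2. *The reducing morphism restricts to an isomorphism $\mathcal{AP}(C_0^u(\mathbb G))\to\mathcal{AP}(C_0(\mathbb G))$.*

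We prove (1) without lifting bicharacters, and (2) by writing down the inverse.

The three proofs are independent. None uses a result of [D], [BDS] or [DDS].

## 2. Standard facts

Put $N=L^\infty(\mathbb G)$, $H=L^2(\mathbb G)$ and $\mathcal D=D(S)\cap D(S^{-1})$. Facts (F1)–(F4) belong to the basic theory of [KV1, KV2].

**(F1)** There is a unitary $W\in M(C_0(\mathbb G)\otimes\mathcal K(H))$ with $\Delta(y)=W^*(1\otimes y)W$ for $y\in N$. For $\omega\in B(H)_*$, the slice $(\iota\otimes\omega)(W)$ lies in $D(S)$, and
$$S\big((\iota\otimes\omega)(W)\big)=(\iota\otimes\omega)(W^*).$$
The entries of any unitary corepresentation also lie in $D(S)$; see [W1, Theorem 1.6].

**(F2)** The domain $D(S)$ is a unital algebra, and $S$ is unital and antimultiplicative. We have $D(S^{-1})=D(S)^*$, and $S(S(y)^*)=y^*$ for $y\in D(S)$. In particular, $\mathcal D^*=\mathcal D$.

**(F3)** We have $S=R\tau_{-i/2}$, where $R$ is the unitary antipode and the scaling group $\tau$ satisfies $\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta$. Thus $y\in\mathcal D$ exactly when $t\mapsto\tau_t(y)$ extends to a bounded $\sigma$-weakly continuous function on the strip $|\operatorname{Im}z|\le\frac12$ that is analytic in the interior.

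**(F4)** If $y\in N$ satisfies $\Delta(y)=1\otimes y$ or $\Delta(y)=y\otimes1$, then $y\in\mathbb C1$. See [KV1, §§5–6] or [MRW, §2].

We also use Sołtan's basic theorem [So, §2]. In Theorem A it is needed only for the easy inclusion.

**(F5)** The space $\mathcal{AP}(B)$ is spanned by the entries of *unitary* admissible corepresentations. Its closure is a compact quantum group, of which it is the canonical Hopf ∗-algebra.

## 3. Proof of Theorem A

Maps are applied to matrices entry by entry. For a matrix $Y=(y_{ij})$ over $N$, write $Y_{[1]}=(y_{ij}\otimes1)$ and $Y_{[2]}=(1\otimes y_{ij})$.

Let $x\ne0$ be periodic. Write $\Delta(x)=\sum_{i=1}^n a_i\otimes b_i$ with $n$ minimal, so that both families are linearly independent. Choose $\alpha_i,\beta_i\in N_*$ with $\alpha_i(a_j)=\beta_i(b_j)=\delta_{ij}$, and put
$$u_{ij}=(\alpha_i\otimes\iota\otimes\beta_j)\Delta^2(x),\qquad U=(u_{ij}).$$
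Slicing the identity $\Delta^2(x)=\sum_j\Delta(a_j)\otimes b_j=\sum_i a_i\otimes\Delta(b_i)$ gives
$$\Delta(a_j)=\sum_i a_i\otimes u_{ij},\qquad \Delta(b_i)=\sum_j u_{ij}\otimes b_j. \tag{1}$$
Coassociativity applied to $b_i$, together with the independence of the $b_j$, gives $\Delta(U)=U_{[1]}U_{[2]}$. Also $\Delta^2(x)=\sum_{i,j}a_i\otimes u_{ij}\otimes b_j$, so the space
$$C_x=\operatorname{span}\{(\alpha\otimes\iota\otimes\beta)\Delta^2(x):\alpha,\beta\in N_*\}$$
is the span of the $u_{ij}$. So far this is standard coalgebra.

**Proposition.** *If $C_x\subseteq\mathcal D$, then $x\in\mathcal{AP}(C_0(\mathbb G))$.*

*Proof.* **Step 1: $U$ and $\overline U$ are invertible.** By (F1) and (1),
$$(1\otimes b_i)W=W\Delta(b_i)=\sum_j W(1\otimes b_j)(u_{ij}\otimes1).$$
Apply $\iota\otimes\omega$, where $\omega\in B(H)_*$, and then apply $S$. By (F1) and (F2),
$$(\iota\otimes\omega)\big((1\otimes b_i)W^*\big)=\sum_j S(u_{ij})\,(\iota\otimes\omega)\big(W^*(1\otimes b_j)\big).$$
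Since $\omega$ is arbitrary, $(1\otimes b_i)W^*=\sum_j(S(u_{ij})\otimes1)W^*(1\otimes b_j)$. Multiplying on the right by $W$ gives
$$1\otimes b_i=\sum_j(S(u_{ij})\otimes1)\Delta(b_j)=\sum_{j,k}S(u_{ij})u_{jk}\otimes b_k.$$
The $b_k$ are independent, so $S(U)U=1$.

Take the adjoint of $\sum_jS(u_{ij})u_{jk}=\delta_{ik}1$ and apply $S$. By (F2), this gives $\sum_j u_{ij}^*S(u_{jk}^*)=\delta_{ik}1$, that is, $\overline U\,S(\overline U)=1$.

The decomposition $\Delta(x^*)=\sum_i a_i^*\otimes b_i^*$ has matrix $\overline U$, whose entries also lie in $\mathcal D$. The same two identities for $x^*$ read $S(\overline U)\overline U=1$ and $U\,S(U)=1$. So $U$ and $\overline U$ are invertible.

**Step 2: $x$ is a linear combination of the $u_{ij}$.** Regard $a=(a_j)$ as a row and $b=(b_i)$ as a column. Then (1) says that $\Delta(a)=a_{[1]}U_{[2]}$ and $\Delta(b)=U_{[1]}b_{[2]}$. Since $\Delta(U^{-1})=U_{[2]}^{-1}U_{[1]}^{-1}$, we get
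$$\Delta(aU^{-1})=(aU^{-1})_{[1]},\qquad \Delta(U^{-1}b)=(U^{-1}b)_{[2]}.$$
By (F4), $a=wU$ and $b=Uv$ for a scalar row $w$ and a scalar column $v$. Hence
$$\Delta(x)=a_{[1]}b_{[2]}=wU_{[1]}U_{[2]}v=\Delta(wUv),$$
and so $x=wUv$.

**Step 3: the $u_{ij}$ are multipliers.** We use the usual argument from [BS, W1]. Since $U_{[1]}=\Delta(U)U_{[2]}^{-1}$,
$$u_{ik}\otimes1=\sum_jW^*(1\otimes u_{ij})W\,(1\otimes S(u_{jk}))\in M(C_0(\mathbb G)\otimes\mathcal K(H)).$$
Thus $u_{ik}\in M(C_0(\mathbb G))$. Unital C\*-subalgebras are closed under inverses, so $U$ is admissible. ∎

**Proof of Theorem A(1).** Elements of $\mathcal{AP}(C_0(\mathbb G))$ are clearly periodic. By (F5) and (F1), this space is ∗-closed and contained in $D(S)$. Hence it is contained in $\mathcal D$.

Conversely, let $x\in\mathcal D$ be periodic and nonzero. Take $\alpha,\beta\in N_*$ for which $t\mapsto\alpha\circ\tau_{-t}$ and $t\mapsto\beta\circ\tau_{-t}$ extend to entire functions $\alpha_z$ and $\beta_z$. Such functionals are norm dense, by Gaussian smoothing. By (F3), the function
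$$z\longmapsto(\alpha_z\otimes\iota\otimes\beta_z)\Delta^2(\tau_z(x)),\qquad|\operatorname{Im}z|\le\tfrac12,$$
extends the $\tau$-orbit of $y=(\alpha\otimes\iota\otimes\beta)\Delta^2(x)$, so $y\in\mathcal D$. These elements $y$ span a dense subspace of the finite-dimensional space $C_x$, hence all of it. The Proposition now applies. ∎

**Proof of Theorem A(2).** The modular groups $\sigma,\sigma'$ of the left and right Haar weights satisfy $\Delta\tau_t=(\sigma_t\otimes\sigma'_{-t})\Delta$ [KV1, Proposition 6.8]. In the unimodular case $\sigma'=\sigma$. Combining this with (F3) gives
$$\Delta^2\tau_t=(\tau_t\otimes\tau_t\otimes\tau_t)\Delta^2=(\sigma_t\otimes\sigma_{-t}\otimes\tau_t)\Delta^2=(\tau_t\otimes\sigma_t\otimes\sigma_{-t})\Delta^2.$$
Apply this to a periodic $x$ and slice off the outer legs. We obtain
$$\tau_t(C_x)=\sigma_{-t}(C_x)=\sigma_t(C_x)\qquad(t\in\mathbb R).$$
The second equality shows that $C_x$ is $\sigma$-invariant, and the first then shows that it is $\tau$-invariant. A continuous one-parameter group on a finite-dimensional space extends to an entire function. So $C_x\subseteq\mathcal D$, and the Proposition applies. ∎

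The idea of deriving scaling invariance from unimodularity comes from [DDS], where it is used for unitary corepresentations.

## 4. Proof of Theorem B

If $x\in C^*_\delta(G)$, then clearly $\Delta^2(x)$ lies in the minimal tensor product. We prove the converse.

Use left Haar measure, with modular function $m$. The unitaries
$$(\rho_y\xi)(z)=m(y)^{-1/2}\xi(zy^{-1})$$
commute with $VN(G)$. There is a net of nonnegative unit vectors $\xi_i\in L^2(G)$, with compact supports $V_i$ eventually inside each neighbourhood of $e$, such that
$$\|\lambda(y)\xi_i-\rho_y\xi_i\|_2\to0\quad\text{uniformly for $y$ in compact sets.}\tag{2}$$
For a SIN group, take the normalised indicator functions of compact conjugation-invariant neighbourhoods of $e$. The difference in (2) is then zero. For a QSIN group, [St, Theorem 2.6] gives probability densities whose supports shrink to $e$ and which are asymptotically central in $L^1$, uniformly on compact sets. Their square roots satisfy (2), as in [LSS, §2].

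Define $T_i,T_i':L^2(G)\to L^2(G\times G)$ by
$$(T_if)(r,z)=f(r)\,\xi_i(r^{-1}z),\qquad (T_i'g)(r,z)=g(z)\,\xi_i(r^{-1}z).$$
Then $T_i$ is an isometry, and $\|T_i'\|^2=\int\xi_i^2\,m^{-1}\to1$. Fix an ultrafilter refining the order filter of the net. Taking weak\* limits along it, define contractions
$$\Theta(X)=\lim_i T_i'^{\,*}XT_i,\qquad \widetilde\Theta(Y)=\lim_i\,(T_i'\otimes1)^*Y(T_i\otimes1)$$
for $X\in B(L^2(G^2))$ and $Y\in B(L^2(G^3))$.

**Step 1: $\Theta\widetilde\Theta(\Delta^2(x))=x$ for all $x\in VN(G)$.** We have $\Delta(x)T_i=T_ix$ and $\Delta^2(x)(T_i\otimes1)=(T_i\otimes 1)\Delta(x)$, since both identities hold for $x=\lambda(s)$. Also $T_i'^{\,*}T_i\to1$ weakly, because
$$\langle T_if,T_i'g\rangle=\int\xi_i(p)^2\int f(r)\overline{g(rp)}\,dr\,dp\longrightarrow\langle f,g\rangle.$$
Hence $\widetilde\Theta(\Delta^2(x))=\Delta(x)$ and $\Theta(\Delta(x))=x$.

**Step 2: $\Theta(a\otimes b)$ is convolution by a measure.** For $a,b\in VN(G)$, the pointwise product $h_i=(a\xi_i)(b\xi_i)$ satisfies
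$$\|h_i\|_1\le\|a\xi_i\|_2\,\|b\|\le\|a\|\,\|b\|.\tag{3}$$
Let $\mu_{a,b}$ be the weak\* limit of $h_i$ in $C_0(G)^*$ along the ultrafilter. We claim that $\Theta(a\otimes b)=\lambda(\mu_{a,b})$.

For $f,g\in C_c(G)$ we have
$$\langle(a\otimes b)T_if,T_i'g\rangle=\iint f(y)\,\overline{g(z)}\,(a\lambda(y)\xi_i)(z)\,(b\lambda(y)\xi_i)(z)\,dz\,dy.\tag{4}$$
Indeed, for $a=\lambda(s)$ and $b=\lambda(t)$, the left side is
$$\iint f(s^{-1}r)\,\xi_i(r^{-1}st^{-1}z)\,\overline{g(z)}\,\xi_i(r^{-1}z)\,dz\,dr,$$
and substituting $r=sy$ gives the right side. Both sides are separately normal in $a$ and $b$. For the right side, this holds because it is the integral of a norm-continuous, compactly supported family of vector functionals. This proves (4).

Now replace both occurrences of $\lambda(y)\xi_i$ in (4) by $\rho_y\xi_i$. By Cauchy–Schwarz, the error is at most
$$2\|a\|\,\|b\|\,\|g\|_\infty\int|f(y)|\,\|\lambda(y)\xi_i-\rho_y\xi_i\|_2\,dy,$$
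which tends to zero by (2). Since $\rho_y$ commutes with $a$ and $b$, the new integral is
$$\iint f(y)\,\overline{g(z)}\,h_i(zy^{-1})\,m(y)^{-1}\,dz\,dy=\langle h_i*f,g\rangle.$$
The function $s\mapsto\langle\lambda(s)f,g\rangle$ lies in $C_0(G)$, so the limit is $\langle\lambda(\mu_{a,b})f,g\rangle$. This proves the claim.

**Step 3: $\mu_{\lambda(\nu),c}\in\ell^1(G)$ for every $\nu\in C_0(G)^*$ and $c\in VN(G)$.** The map $\nu\mapsto\mu_{\lambda(\nu),c}$ is linear, and it is bounded by (3). So it suffices to treat point masses and atomless measures.

If $\nu=\delta_s$, then $(\lambda(s)\xi_i)(c\xi_i)$ is supported in $sV_i$. Its limit is therefore a multiple of $\delta_s$.

If $\nu$ is atomless, then $\kappa=\nu^**\nu$ satisfies $\kappa(\{e\})=\int\overline{\nu(\{s\})}\,d\nu(s)=0$. As in Wiener's lemma, regularity gives
$$\|\lambda(\nu)\xi_i\|_2^2=\int\langle\lambda(s)\xi_i,\xi_i\rangle\,d\kappa(s)\le|\kappa|(V_iV_i^{-1})\to0.$$
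So $\mu_{\lambda(\nu),c}=0$ by (3).

**Conclusion.** By Steps 2 and 3, for all $a,b,c\in VN(G)$,
$$\Theta\widetilde\Theta(a\otimes b\otimes c)=\Theta\big(\lambda(\mu_{a,b})\otimes c\big)\in\lambda(\ell^1(G))\subseteq C^*_\delta(G).$$
Hence the contraction $\Theta\widetilde\Theta$ maps the minimal tensor product into $C^*_\delta(G)$. Step 1 completes the proof. ∎

## 5. Proof of Theorem C

A morphism $\mathbb G\to\mathbb H$ is a nondegenerate ∗-homomorphism $C_0^u(\mathbb H)\to M(C_0^u(\mathbb G))$ intertwining the coproducts [MRW].

For compact $\mathbb H$, the Hopf ∗-algebra $\operatorname{Pol}(\mathbb H)$ is the span of the entries of all finite-dimensional unitary corepresentations of $C^u(\mathbb H)$. These are all admissible, and $C^u(\mathbb H)$ is the enveloping C\*-algebra of $\operatorname{Pol}(\mathbb H)$ [W2, BMT]. By (F5), $\operatorname{Pol}(\mathbb H)=\mathcal{AP}(C^u(\mathbb H))$.

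A nondegenerate ∗-homomorphism intertwining coproducts preserves admissibility, so it maps $\mathcal{AP}$ into $\mathcal{AP}$.

**Proof of (1).** The inclusion $\operatorname{Pol}(\mathbb K)=\mathcal{AP}(C_0^u(\mathbb G))\subseteq M(C_0^u(\mathbb G))$ extends to a ∗-homomorphism $j$ on $C^u(\mathbb K)$. This is the canonical morphism.

Let $\theta:C^u(\mathbb H)\to M(C_0^u(\mathbb G))$ be a morphism with $\mathbb H$ compact. It maps $\operatorname{Pol}(\mathbb H)$ into $\operatorname{Pol}(\mathbb K)$. By universality, this restriction extends to $\theta':C^u(\mathbb H)\to C^u(\mathbb K)$. (The same extension is used in [D, Remark 3.8] to describe the compactification functor.) By density, $\theta'$ intertwines the coproducts and $j\theta'=\theta$.

Any other such factorisation also maps $\operatorname{Pol}(\mathbb H)$ into $\operatorname{Pol}(\mathbb K)$, where $j$ is injective. So it agrees with $\theta'$ on $\operatorname{Pol}(\mathbb H)$, and hence everywhere. ∎

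**Proof of (2).** Let $\Lambda$ be the reducing morphism, extended to multipliers. We use two facts from [K, §6].

- There is a unitary $\mathcal V\in M(C_0^u(\mathbb G)\otimes\mathcal K(H))$ such that $\gamma(y)=\mathcal V^*(1\otimes y)\mathcal V$ satisfies $\gamma\Lambda=(\iota\otimes\Lambda)\Delta_u$.
- Every unitary corepresentation $U$ of $C_0(\mathbb G)$ equals $\Lambda(V)$ for a unitary corepresentation $V$ of $C_0^u(\mathbb G)$.

For any such pair, $\gamma(u_{ij})=\sum_kv_{ik}\otimes u_{kj}$. So by (F5), $\gamma$ maps $\mathcal A=\mathcal{AP}(C_0(\mathbb G))$ into the *algebraic* tensor product $M(C_0^u(\mathbb G))\odot\mathcal A$. Let $\varepsilon$ be the counit of $\mathcal A$. Then
$$s=(\iota\otimes\varepsilon)\gamma:\mathcal A\to M(C_0^u(\mathbb G))$$
is a unital ∗-homomorphism, and $s(U)=V$ whenever $U$ is admissible.

In that case $\overline U$ is invertible over the Hopf algebra $\mathcal A$. Hence $\overline V=s(\overline U)$ is invertible, so $V$ is admissible. Thus $\Lambda$ maps $\mathcal{AP}(C_0^u(\mathbb G))$ onto $\mathcal A$. It is injective there because $s(\Lambda(V))=V$ for every admissible unitary corepresentation $V$. ∎
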